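# Encoding the quantum chiral BF theory at finite coupling in a Raman-coupled Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral BF theory is a one-dimensional topological gauge theory whose gauge field can be traded for a chiral interaction of strength $\lambda$. Its realization in Raman-coupled gases has so far rested on a projection onto the lowest dressed band and an expansion for weak interactions. Here, we prove that the mapping becomes exact at finite $\lambda$. We start from the complete two-component Hamiltonian of $N$ atoms in one dimension and let the Raman coupling approach four recoil energies, where the effective mass $m^*$ diverges. The rescaled Hamiltonian then converges in the norm-resolvent sense to the quantum chiral BF Hamiltonian, with an error $O(m^{*-1/4})$, while all bare interactions tend to zero. The result holds for every $N$, on a line and on a ring, whenever $|\lambda|<2\tan(\pi/2N)$. Above this threshold the chiral BF theory itself is unbounded from below. As consequences, we obtain error bounds for the dynamics of the gas and for the dispersion of its $N$-atom chiral solitons.

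## I. Introduction

Ultracold atoms have become a leading platform for the quantum simulation of gauge theories [1]. In an analog simulator, the gauge theory is an effective description of a richer microscopic system. Predictions beyond perturbation theory can thus be trusted only if the mapping between the two is also controlled beyond perturbation theory.

The chiral BF theory [2–4] is a natural setting for this question. It descends from Chern-Simons theory by dimensional reduction. Once its local conservation law is solved, it describes bosons with a current-density interaction of dimensionless strength $\lambda$. This coupling acts as the statistical parameter in continuum models of linear anyons [5,6], whose lattice counterparts and chiral bound states are under active study [7–9]. Without its three-body term, the quantum theory is the derivative $\delta$-function Bose gas. The Bethe ansatz for this gas predicts chiral $N$-body bound states whose masses depend nonlinearly on $\lambda$ [10–13].

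Edmonds *et al.* proposed to realize the classical theory in a Raman-coupled condensate with unequal interactions [14]. Chisholm *et al.* extended the mapping to the quantum level and to moderate Raman couplings [15], and Frölian *et al.* demonstrated it experimentally [16]. The derivation of Ref. [15] keeps the lowest dressed band, expands the interactions to first order in momentum, and identifies the two Hamiltonians up to $O(\lambda^2)$. The scheme has since been carried over to a ring [17] and to an optical lattice [18]. The lattice work reaches larger chiral couplings, using a band projection with second-order corrections. In these works the accuracy of the mapping is assessed numerically. To our knowledge, no error bound is available, nor a limit in which the mapping has been shown to be exact at $\lambda\neq0$.

Two obstacles stand in the way. At generic Raman coupling, a finite $\lambda$ requires bare interactions strong enough to mix the bands. Moreover, the current-density term has the same scaling dimension as the kinetic energy, so dilution does not make it small.

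Here, we overcome both by using the effective mass as a control parameter. Since $\lambda\propto m^*$ [15], an enhancement also noted on the lattice [18], the chiral coupling can stay finite while the bare interactions vanish as $1/m^*$. We prove that in this limit the two-component gas converges to the quantum chiral BF theory, with no band truncation, mean-field approximation or expansion in $\lambda$. Our notion of convergence is the one used in Ref. [19] to derive the Lieb-Liniger model from short-range potentials. A different emergent gauge field, associated with magnetization fluctuations near the Lifshitz transition of spin-orbit-coupled bosons, was studied in Ref. [20].

The paper is organized as follows. In Section II we define the quantum chiral BF Hamiltonian and determine when it is stable. In Section III we bound the high-momentum tails of its states. Section IV contains the main result, the derivation of this Hamiltonian from the Raman-coupled gas. Section V draws the consequences for the gauge fields and chiral solitons. Section VI discusses the range of validity, including the ring, and Section VII concludes.

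## II. The quantum chiral BF theory and its stability

In this Section, we give a precise meaning to the target theory for $N\ge2$ bosons on a line. We write $A[\psi]$ for the quadratic form of an operator $A$, and $\|\psi\|_1^2=\|\nabla\psi\|^2+N\|\psi\|^2$ for the squared norm of the Sobolev space $H^1$. Identities are derived for smooth, rapidly decaying functions and extend to $H^1$ by continuity.

*Encoded Hamiltonian.* In units $\hbar=2m=1$, the encoded and normal-ordered Hamiltonian is [3,4,15]

$$
\hat H=\int dy\,:\!\Big|\Big(\partial_y+\tfrac{i\lambda}{2}\hat n\Big)\hat\phi\Big|^2+\tfrac g2\hat n^2+U\hat n\!:, \tag{1}
$$

where $g$ is a contact coupling and $U(y)$ is a bounded potential. Expanding the square produces a three-body term $\lambda^2\!:\!\hat n^3\!:\!/4$, which we treat below. The other terms define

$$
H_{\rm cBF}[\psi]=\|\nabla\psi\|^2+\langle\psi,\mathcal U\psi\rangle+\sum_{i<j}\langle\Gamma_{ij}\psi,(g+\lambda K_{ij})\Gamma_{ij}\psi\rangle . \tag{2}
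$$

Here $\mathcal U=\sum_jU(y_j)$, and $\Gamma_{ij}$ is the restriction to $y_i=y_j$. The pair momentum is $K_{ij}=q_i+q_j$, with $q_j=-i\partial_j$.

*Stability.* We turn the contact terms into volume integrals, a standard device for oblique boundary conditions. Let $S_{ij}=\operatorname{sgn}(y_i-y_j)$. Integration by parts gives, for $\psi$ of any symmetry,

$$
\begin{aligned}
\langle\Gamma_{ij}\psi,K_{ij}\Gamma_{ij}\psi\rangle&=\frac i2\int S_{ij}\,(\partial_i\psi^*\partial_j\psi-\partial_j\psi^*\partial_i\psi),\\
\|\Gamma_{ij}\psi\|^2&=-\frac14\int S_{ij}\,(\partial_i-\partial_j)|\psi|^2 .
\end{aligned} \tag{3}
$$

Thus $H_{\rm cBF}[\psi]=\int[\mathcal E(\psi)+\mathcal U|\psi|^2]$, with

$$
\mathcal E(\psi)=\nabla\psi^\dagger\Big(1+\frac{i\lambda}{2}S\Big)\nabla\psi-\frac g2\sum_{i,j}S_{ij}\operatorname{Re}(\psi^*\partial_i\psi). \tag{4}
$$

In the sector $\mathcal C=\{y_1<\dots<y_N\}$ the matrix $S$ is constant, and in the other sectors it differs by a permutation. For the vector $w_n=e^{i(2n-N-1)\varphi}$, summing two geometric series gives

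$$
(iSw)_n=w_n\cot\varphi-\frac{\cos N\varphi}{\sin\varphi}. \tag{5}
$$

The eigenvalues of $iS$ are therefore $\cot[(2l-1)\pi/2N]$, with $l=1,\dots,N$. The matrix in Eq. (4) is positive definite if and only if

$$
|\lambda|<\lambda_N\equiv2\tan\frac{\pi}{2N}. \tag{6}
$$

In this range, set

$$
\alpha=\frac12\Big(1-\frac{|\lambda|}{\lambda_N}\Big),\qquad M=N(1+\sup|U|)+\frac{g^2N^3}{16\alpha}.
$$

The first term of Eq. (4) is at least $2\alpha|\nabla\psi|^2$, and the second has modulus at most $\frac12|g|N^{3/2}|\psi||\nabla\psi|$. We obtain the pointwise bound

$$
\mathcal E(\psi)+(M+\mathcal U)|\psi|^2\ge\alpha|\nabla\psi|^2+N|\psi|^2, \tag{7}
$$

which also holds with $\mathcal U$ omitted. Hence the form (2) is closed on the symmetric functions in $H^1$ and defines a self-adjoint operator. We write $R_0=(H_{\rm cBF}+M)^{-1}$.

For $|\lambda|>\lambda_N$ the energy is unbounded from below, an instability that Sen found in the Bethe states [12]. To verify it, take $\lambda<0$, since a reflection reverses the sign of $\lambda$. For $0<\varphi\le\pi/2N$, the function $\psi=e^{iw\cdot y}$ on $\mathcal C$ decays exponentially in each gap $y_{r+1}-y_r$, at the rate $\sin(r\varphi)\sin[(N-r)\varphi]/\sin\varphi$.

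At $\varphi=\pi/2N$, the first term of Eq. (4) equals $N(1-|\lambda|/\lambda_N)|\psi|^2<0$. Its integral stays negative after we multiply $\psi$ by a wide center-of-mass envelope. Compressing the state by a factor $\ell\to0$ makes this contribution scale as $-\ell^{-2}$, while the others are $O(\ell^{-1})$.

*Three-body term.* We will repeatedly use one variational identity. Let $B\ge1$ be closed on $H^1$, let $D\ge0$ be a bounded form on $H^1$, and put $u=B^{-1}f$. Then

$$
\langle f,[B^{-1}-(B+D)^{-1}]f\rangle=\min_v\big(B[v-u]+D[v]\big). \tag{8}
$$

This follows by completing the square in $\langle f,(B+D)^{-1}f\rangle=\max_v\,(2\operatorname{Re}\langle f,v\rangle-B[v]-D[v])$.

Regularize the three-body term of Eq. (1) by any bounded symmetric potential $V_a\ge0$ that vanishes unless three particles lie within a distance $a$. Triple coincidences have codimension two, so functions that vanish near them are dense in $H^1$. Indeed, a cutoff that rises linearly in $\ln\rho$ between the distances $\rho=b$ and $\rho=\sqrt b$ from a triple coincidence costs a kinetic energy $O(1/|\ln b|)$.

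Insert such a function $v$ in Eq. (8), with $B=H_{\rm cBF}+M$ and $D=V_a$. Since $V_a[v]=0$ for small $a$, we find that $(H_{\rm cBF}+V_a+M)^{-1}\to R_0$ strongly as $a\to0$. By the same density argument, for $|\lambda|>\lambda_N$ the lowest energy of the regularized theory is not bounded from below as $a\to0$. This is the triviality of repulsive point interactions in two dimensions, whose relevance to three bosons on a line is well known [21]. The running of this coupling in the chiral BF theory was discussed in Ref. [4].

In conclusion, at fixed $N$ the zero-range Hamiltonian (1), including its repulsive three-body term, is the operator $H_{\rm cBF}$. It is stable for $|\lambda|<\lambda_N$ and unstable for $|\lambda|>\lambda_N$.

## III. Derivation of a bound on high momenta

The Raman-coupled gas differs from the chiral BF theory at short distances. In this Section, we bound the weight that the states of the latter place there. We assume Eq. (6). From now on, $C$ denotes constants that depend only on $N$ and on upper bounds for $1/\alpha$, $|g|$ and $\sup|U|$. We also use the one-dimensional Sobolev inequality

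$$
\|\Gamma_{ij}\psi\|^2\le\|\psi\|\,\|\partial_i\psi\|. \tag{9}
$$

*Contact amplitudes.* Let $u=R_0f$ and $F=f-\mathcal Uu$. Equation (7) gives $\|u\|_1+\|F\|\le C\|f\|$. Symmetric $H^1$ functions correspond to arbitrary functions in $H^1(\mathcal C)$, and among these $u$ minimizes

$$
\Phi[v]=\int_{\mathcal C}\big[\mathcal E(v)+M|v|^2-2\operatorname{Re}(F^*v)\big].
$$

Following the translation method of Savaré [22], we compare $u$ with $v(y)=u(y+th)$, where $h=(1,2,\dots,N)$ and $t>0$. The shifted sector $\mathcal C+th$ is the part of $\mathcal C$ where all gaps exceed $t$. Since $\mathcal E$ has constant coefficients in $\mathcal C$,

$$
0\le\Phi[v]-\Phi[u]=-\int_{\mathcal C\setminus(\mathcal C+th)}\big[\mathcal E(u)+M|u|^2\big]-2\operatorname{Re}\int_{\mathcal C}F^*(v-u).
$$

On $\mathcal C$ we have $\|v-u\|\le t|h|\,\|\nabla u\|$. Using Eq. (7) and summing over sectors, we obtain

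$$
\int_{|y_i-y_j|<t}|\nabla u|^2\le Ct\,\|f\|^2 . \tag{10}
$$

Let $u_r$ be the restriction of $u$ to $y_i-y_j=r$. By Eq. (10), there is a sequence $r\to0$ along which $\|K_{ij}u_r\|\le C\|f\|$. Since $u_r\to\Gamma_{ij}u$ in $L^2$, Fatou's lemma in momentum space transfers this bound to $\Gamma_{ij}u$. Together with Eq. (9), this gives

$$
\|\xi_{ij}\|\le C(|g|+|\lambda|)\|f\|,\qquad \xi_{ij}\equiv(g+\lambda K_{ij})\Gamma_{ij}u . \tag{11}
$$

*Momentum tail.* Denoting unitary Fourier transforms by a tilde, the equation for $u$ reads

$$
(|q|^2+M)\tilde u=\tilde F-(2\pi)^{-1/2}\sum_{i<j}\tilde\xi_{ij}.
$$

Each $\tilde\xi_{ij}$ is independent of the relative momentum $p=(q_i-q_j)/2$. Moreover, $|q|^2\ge2p^2$ and $\int dp/(Q^2+2p^2)=\pi/(\sqrt2Q)$. For $Q\ge1$, it follows that

$$
T(Q)\equiv\int dq\,\frac{(|q|^2+M)^2}{Q^2+|q|^2}\,|\tilde u|^2\le C\Big(\frac1{Q^2}+\frac{g^2+\lambda^2}{Q}\Big)\|f\|^2 . \tag{12}
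$$

This bound and Eq. (7) are all that the mapping requires from the target theory. In particular, we do not need the completeness of the Bethe states.

## IV. Implementation in a Raman-coupled gas

In this Section, we derive the chiral BF Hamiltonian from the two-component gas. We first rewrite the microscopic energy exactly. We then bound the terms that do not belong to the gauge theory, and finally compare the resolvents.

*Microscopic Hamiltonian.* We consider the setup of Ref. [15] with the transverse motion frozen, and set the recoil momentum and energy to one. At zero detuning, and up to a constant,

$$
H_{\rm lab}=\sum_j\big[k_j^2+2k_j\sigma_z^j+\Omega\,\Pi_j^++U_{\rm lab}(x_j)\big]+\sum_{i<j}g_{\sigma_i\sigma_j}\delta(x_i-x_j). \tag{13}
$$

Here $\Omega>4$ is the Raman coupling, $g_{\sigma\sigma'}$ are the one-dimensional coupling constants, and $\Pi^\pm$ project onto $|\pm\rangle=(|\!\uparrow\rangle\pm|\!\downarrow\rangle)/\sqrt2$. The lower band has effective mass $m^*=\Omega/(\Omega-4)$. In the absence of a trap, a detuning $\delta_0$ only shifts $k$ by $\delta_0/4$ and adds conserved terms.

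We select a momentum scale $0<\varepsilon\le1$ and set $y=\varepsilon x$, $H_{\rm R}=(m^*/\varepsilon^2)H_{\rm lab}$ and $U_{\rm lab}(x)=(\varepsilon^2/m^*)U(\varepsilon x)$. The three interaction constants are parameterized by

$$
\begin{gathered}
g=\frac{m^*}{4\varepsilon}(g_{\uparrow\uparrow}+g_{\downarrow\downarrow}+2g_{\uparrow\downarrow}),\qquad
\lambda=\frac{m^*}{\Omega}(g_{\downarrow\downarrow}-g_{\uparrow\uparrow}),\\
s=\frac{m^*}{\Omega}(g_{\uparrow\uparrow}+g_{\downarrow\downarrow}-2g_{\uparrow\downarrow}).
\end{gathered} \tag{14}
$$

This $\lambda$ is the chiral coupling of Ref. [15] at zero polarization. We also define

$$
\nu=\frac{\Omega-4}{4}=\frac1{m^*-1},\qquad\Lambda=\frac{\Omega}{2\varepsilon}\ge2,\qquad A=\Lambda\Pi^++q\,|+\rangle\langle-|. \tag{15}
$$

Since $A^\dagger A=\Lambda^2\Pi^++\Lambda q\sigma_z+q^2\Pi^-$, the rescaled one-body energy is exactly $q^2+(q^2\Pi^++A^\dagger A)/\nu+U$. For a symmetric spinor wave function $\Psi\in H^1$, we thus have

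$$
H_{\rm R}[\Psi]=\|\nabla\Psi\|^2+\langle\Psi,\mathcal U\Psi\rangle+D[\Psi]+\sum_{i<j}W_{ij}, \tag{16}
$$

with

$$
D[\Psi]=\frac1\nu\sum_j\big(\|q_j\Pi_j^+\Psi\|^2+\|A_j\Psi\|^2\big), \tag{17}
$$

$$
W_{ij}=\Big\langle\Gamma_{ij}\Psi,\Big[g-\frac{\lambda\Lambda}{2}(\sigma_z^i+\sigma_z^j)+\frac{s\Lambda}{2}\sigma_z^i\sigma_z^j\Big]\Gamma_{ij}\Psi\Big\rangle. \tag{18}
$$

As $\Omega\to4$, the positive term $D$ becomes an energy penalty that locks the spin of each atom to its momentum.

*Emergence of the chiral interaction.* Consider the pair $(1,2)$ and drop its labels from $\Gamma$ and $K$. Let $a,b_1,b_2,c$ be the components of $\Psi$ along $|--\rangle,|+-\rangle,|-+\rangle,|++\rangle$. They are vectors in the spin space of the other atoms. Define

$$
b=b_1+b_2,\qquad\chi_i=\Lambda b_i+q_ia,\qquad\chi=\chi_1+\chi_2=\Lambda b+Ka .
$$

Substituting $\Lambda b=\chi-Ka$ in the term of Eq. (18) that couples $b$ to $a$, we obtain

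$$
W_{12}=g\|\Gamma\Psi\|^2+\lambda\langle\Gamma a,K\Gamma a\rangle+X_{12}. \tag{19}
$$

The second term is the chiral interaction. The exact remainder is

$$
X_{12}=\operatorname{Re}\big[-\lambda\langle\Gamma\chi,\Gamma a\rangle-\lambda\Lambda\langle\Gamma b,\Gamma c\rangle+s\Lambda\langle\Gamma a,\Gamma c\rangle+s\Lambda\langle\Gamma b_1,\Gamma b_2\rangle\big]. \tag{20}
$$

*Control of the remainder.* We work in momentum space, omit the tildes, and write $q_{1,2}=K/2\pm p$. The terms $j=1,2$ of $\nu D[\Psi]$ equal $\|d\|^2$, where

$$
\begin{aligned}
d^2={}&|q_1b_1|^2+|q_2b_2|^2+(q_1^2+q_2^2)|c|^2+|\chi_1|^2+|\chi_2|^2\\
&+|\Lambda c+q_1b_2|^2+|\Lambda c+q_2b_1|^2 .
\end{aligned} \tag{21}
$$

The restriction $\Gamma$ acts as $(2\pi)^{-1/2}\int dp$. By the Cauchy-Schwarz inequality, a pointwise bound $|f|\le\rho\,d$ implies

$$
|\Gamma f|^2\le\int\frac{dp}{2\pi}\rho^2\int dp\,d^2 . \tag{22}
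$$

We bound the four contact amplitudes of Eq. (20) in terms of $\|d\|$ and of

$$
Y^2=\Lambda\|\Gamma\Psi\|^2+\|\partial_1\Psi\|^2+\|\partial_2\Psi\|^2 .
$$

(i) We always have $|\chi|\le2d$. For $|p|\ge\Lambda_K\equiv\Lambda+|K|$, both $|q_i|$ are at least $\max(\Lambda,|p|/2)$. In that region, $|b_i|\le2d/|p|$ and $|a|\le(|\chi_1|+\Lambda|b_1|)/|q_1|\le4d/|p|$. Hence $|\chi|\le4d\min(1,\Lambda_K/|p|)$ everywhere, and Eq. (22) gives

$$
\|\Lambda_K^{-1/2}\Gamma\chi\|^2\le\frac{32}{\pi}\|d\|^2\le11\|d\|^2 .
$$

(ii) Since $\int dp/(q_1^2+q_2^2)=\pi/|K|$, the Cauchy-Schwarz inequality gives $\||K|^{1/2}\Gamma a\|^2\le\frac12(\|\partial_1a\|^2+\|\partial_2a\|^2)$. Therefore

$$
\|\Lambda_K^{1/2}\Gamma a\|\le Y .
$$

(iii) If $|q_1|\le|q_2|$, then $\Lambda|c|\le|\Lambda c+q_1b_2|+|q_2b_2|\le2d$. The opposite case is symmetric. We also have $|pc|\le d$, so that $|c|\le2d/\max(\Lambda,|p|)$. Equation (22) gives

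$$
\Lambda\|\Gamma c\|^2\le\frac8\pi\|d\|^2\le3\|d\|^2 .
$$

(iv) Equation (9) and the relation $\Lambda b_i=\chi_i-q_ia$ give

$$
\Lambda\|\Gamma b_i\|^2\le\|\chi_i\|\|\partial_ib_i\|+\|\partial_ib_i\|\|\partial_ia\|\le\|d\|\,\|\partial_i\Psi\|\le\|d\|\,Y .
$$

We insert (i)–(iv) in Eq. (20) and use $\Lambda\|\Gamma b\|^2\le2Y^2$. With $\zeta=|\lambda|+|s|$, the result is

$$
|X_{12}|\le\big[(\sqrt{11}+\sqrt6)|\lambda|+(\sqrt3+1)|s|\big]\|d\|Y\le6\zeta\|d\|Y . \tag{23}
$$

Next, we sum over pairs. We have $\sum\|d\|^2=(N-1)\nu D[\Psi]$. Equation (9) gives $\sum\|\Gamma_{ij}\Psi\|^2\le\frac14(N-1)\|\Psi\|_1^2$, and thus $\sum Y^2\le\frac34(N-1)\Lambda\|\Psi\|_1^2$. Therefore

$$
\sum_{i<j}|X_{ij}|\le\tfrac12D[\Psi]+\tfrac{27}{2}N^2\zeta^2\nu\Lambda\|\Psi\|_1^2 .
$$

Since $\nu\Lambda=\Omega^2/(8m^*\varepsilon)$, we arrive at

$$
\big|H_{\rm R}[\Psi]-H_0[\Psi]-D[\Psi]\big|\le\tfrac12D[\Psi]+\eta\|\Psi\|_1^2,\qquad\eta\equiv\frac{2N^2\zeta^2\Omega^2}{m^*\varepsilon}. \tag{24}
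$$

Here $H_0$ is the form (2) on spinors, with $\lambda K_{ij}$ replaced by $\lambda\Pi_i^-\Pi_j^-K_{ij}$. Equation (24) holds for all $N$ and all couplings.

*Comparison of the resolvents.* We now assume Eq. (6), together with $\eta\le\alpha/2$ and $\beta\equiv\varepsilon\sqrt{m^*}\le1$. Let $\mathcal I\psi=\psi\otimes|-\cdots-\rangle$ and $B_t=H_0+M+tD$.

The form $H_0$ is diagonal in the $|\pm\rangle$ basis and reduces to $H_{\rm cBF}$ on the range of $\mathcal I$. Thus $B_0^{-1}\mathcal I=\mathcal IR_0$. On any other spin component, its density is Eq. (4) with some rows of $S$ and the corresponding columns set to zero in the $\lambda$ term. This cannot increase the norm of $S$, so Eq. (7) holds for $B_0$ as well. Equation (24) then yields

$$
(1-\eta/\alpha)\,B_{1/2}\le H_{\rm R}+M\le(1+\eta/\alpha)\,B_{3/2}. \tag{25}
$$

In particular, $H_{\rm R}+M\ge1$. Let $R=(H_{\rm R}+M)^{-1}$. Inversion reverses operator inequalities, and $B_{1/2}\ge B_0$, so

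$$
\mathcal I^\dagger B_{3/2}^{-1}\mathcal I-C\eta\le\mathcal I^\dagger R\,\mathcal I\le R_0+C\eta . \tag{26}
$$

To bound the left-hand side, we take $u=R_0f$ and $Q=1/\beta$, and use the trial state

$$
\tilde V(q)=\Theta(Q-|q|)\,\tilde u(q)\bigotimes_j\Big(|-\rangle-\frac{q_j}{\Lambda}|+\rangle\Big), \tag{27}
$$

where $\Theta$ is the step function. This state obeys $A_jV=0$ for all $j$. Both $\Lambda^{-2}$ and $(\nu\Lambda^2)^{-1}$ are at most $Q^{-2}$. In particular $Q\le\Lambda$, so the spinor in Eq. (27) has squared norm at most $1+2|q|^2/\Lambda^2\le3$. It follows that

$$
\begin{aligned}
D[V]&\le\frac3{Q^2}\int_{|q|<Q}|q|^4|\tilde u|^2,\\
\|V-\mathcal Iu\|_1^2&\le\int_{|q|>Q}(|q|^2+N)|\tilde u|^2+\frac2{Q^2}\int_{|q|<Q}|q|^2(|q|^2+N)|\tilde u|^2 .
\end{aligned} \tag{28}
$$

Both right-hand sides are at most $C\,T(Q)$. Since $B_0[\,\cdot\,]\le C\|\cdot\|_1^2$, Eqs. (8) and (12) give

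$$
0\le R_0-\mathcal I^\dagger B_{3/2}^{-1}\mathcal I\le C\big[\beta^2+(g^2+\lambda^2)\beta\big]. \tag{29}
$$

It remains to bound the other spin components. We have $1-\mathcal I\mathcal I^\dagger\le\sum_j\Pi_j^+$ and $\Lambda\|\Pi_j^+\Psi\|\le\|A_j\Psi\|+\|\partial_j\Psi\|$. Using Eq. (25) and $(1+\nu)/\Lambda^2=\varepsilon^2/\Omega$, we find

$$
\|(1-\mathcal I\mathcal I^\dagger)\Psi\|^2\le\frac{2\nu D[\Psi]+2\|\nabla\Psi\|^2}{\Lambda^2}\le C\varepsilon^2\,(H_{\rm R}+M)[\Psi]. \tag{30}
$$

Thus $\|(1-\mathcal I\mathcal I^\dagger)R\|\le C\varepsilon\le C\beta$. Together with Eqs. (26) and (29), this proves the following statement.

*Main result.* Let $N\ge2$, $|\lambda|<2\tan(\pi/2N)$ and $\Omega>4$. If $\eta\le\alpha/2$ and $\beta\le1$, then

$$
\|\mathcal I^\dagger R\,\mathcal I-R_0\|\le C\big[\eta+\beta^2+(g^2+\lambda^2)\beta\big], \tag{31}
$$

$$
\boxed{\;\big\|(H_{\rm R}+M)^{-1}-\mathcal I(H_{\rm cBF}+M)^{-1}\mathcal I^\dagger\big\|\le C\Big(\frac{\zeta^2\Omega^2}{m^*\varepsilon}+\varepsilon\sqrt{m^*}\Big).\;} \tag{32}
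$$

At fixed $\lambda$, $s$, $g$ and $U$, the error vanishes as $\Omega\to4$ throughout the window $1/m^*\ll\varepsilon\ll1/\sqrt{m^*}$. The choice $\varepsilon=m^{*-3/4}$ gives an error $O(m^{*-1/4})$. By Eq. (14), all bare couplings are then $O(1/m^*)$.

The same result controls the perturbative regime. At fixed $\Omega$ and for $g,s=O(\lambda)$, the choice $\varepsilon=|\lambda|^{2/3}$ makes the right-hand side of Eq. (31) $O(|\lambda|^{4/3})$. This is of higher order than the chiral term, which proves the first-order mapping of Ref. [15] in one dimension at fixed $N$.

## V. Properties of the gas from a gauge theory perspective

In this Section, we translate Eq. (32) into statements about the observables of the chiral BF theory.

*Dynamics and gauge fields.* Let $\Delta=R\mathcal I-\mathcal IR_0$, so that $\|\Delta\|\le C(\eta+\beta)$, and let $Z(t)=e^{-iH_{\rm R}t}\mathcal I-\mathcal Ie^{-iH_{\rm cBF}t}$. Differentiating $e^{-iH_{\rm R}(t-t')}R\mathcal IR_0e^{-iH_{\rm cBF}t'}$ with respect to $t'$ gives $\|RZR_0\|\le|t|\,\|\Delta\|$. Moreover,

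$$
ZR_0^2=RZR_0-e^{-iH_{\rm R}t}\Delta R_0+\Delta e^{-iH_{\rm cBF}t}R_0 .
$$

Hence

$$
\|Z(t)\psi\|\le C(2+|t|)(\eta+\beta)\,\|(H_{\rm cBF}+M)^2\psi\|. \tag{33}
$$

By density, the evolution of every initial state $\mathcal I\psi$ converges, uniformly on bounded time intervals.

The local conservation law makes $\mathcal B(y)-\mathcal B(-\infty)$ proportional to the number of atoms to the left of $y$ [15]. This operator is bounded and independent of spin, so all its equal-time correlation functions converge to those of the gauge theory. The electric field $\langle\hat E\rangle=\lambda\,\partial_t\langle\hat n\rangle$ converges after smooth averaging in space and time.

*Chiral solitons.* Let $U=0$, $|\lambda|=2\tan\varphi$ with $0<\varphi<\pi/2N$, and $m_N=\tan(N\varphi)/\tan\varphi$. We determine the lowest energy $E(P)$ of $H_{\rm cBF}$ at total momentum $P$.

First take $g=0$, $\lambda<0$ and $P>0$, and write $\mathbf 1=(1,\dots,1)$. Equation (5) gives $(1+i\lambda S/2)w=(\cos N\varphi/\cos\varphi)\mathbf 1$. Since $\sum_nw_n=\sin N\varphi/\sin\varphi$, we have $\mathbf 1^\dagger(1+i\lambda S/2)^{-1}\mathbf 1=m_N$. The Cauchy-Schwarz inequality then gives, pointwise,

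$$
P^2|\psi|^2=|\mathbf 1^\dagger\nabla\psi|^2\le m_N\,\mathcal E(\psi).
$$

Equality holds for the bound state $\psi=\exp(iP\,w\cdot y/\sum_nw_n)$. Thus $E(P)=P^2/m_N$ when $g=0$ and $\lambda P<0$.

In general, the energy is $P^2/N$ plus that of the relative motion, which depends on $g$ and $P$ only through $g+2\lambda P/N$. If this combination is negative, the previous result applies at the momentum $P+Ng/2\lambda$. Otherwise the relative Hamiltonian is nonnegative, and widely separated atoms approach zero relative energy. Therefore

$$
E(P)=\frac{P^2}{N}-\Big(\frac1N-\frac1{m_N}\Big)\Big(P+\frac{Ng}{2\lambda}\Big)^2\,\Theta(-Ng-2\lambda P). \tag{34}
$$

The bound branch is the quantum soliton known from the Bethe ansatz [11–13].

Both resolvents in Eq. (32) conserve $P$ and depend continuously on it, so the bound holds at each $P$. The lowest energy of the *two-component gas* at fixed $P$ is thus $E(P)+O(\eta+\beta)$. For $g=0$, its limiting dispersion has mass $Nm^*$ in one direction and $m_Nm^*$ in the other. For example, three atoms at $\lambda=1$ have $m_3=11$, and $m_N$ diverges as $|\lambda|\to\lambda_N$.

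## VI. Range of validity

*Optimality of the coupling range.* Let $|\lambda|>\lambda_N$ and take any limit with $\eta,\beta\to0$ at fixed $\lambda$, $g$ and $U$. In Eq. (27), replace $u$ by a fixed normalized function with compact support in momentum space. Then $D[V]\to0$ and $\|V-\mathcal Iu\|_1\to0$. Equation (24), which does not assume stability, gives $H_{\rm R}[V]\to H_{\rm cBF}[u]$.

Such functions are dense in $H^1$, and $H_{\rm cBF}$ is unbounded from below. Hence the lowest energy of $H_{\rm R}$ tends to $-\infty$. The threshold $\lambda_N$ is therefore a property of the gas, and the main result cannot extend beyond it.

*Ring geometry.* Consider Eqs. (2) and (16) with periodic boundary conditions and a fixed rescaled circumference $L$. The main result remains true, with $M$, $C$ and the smallness condition on $\eta$ now depending on $L$. The proof requires four changes.

(i) We take $S_{ij}=\operatorname{sgn}r-2r/L$, with $r=y_i-y_j\in(-L,L)$. The right-hand sides of Eq. (3) gain the terms $\langle\psi,K_{ij}\psi\rangle/L$ and $\|\psi\|^2/L$, which are controlled by enlarging $M$. For a fixed cyclic order, $S$ is an affine function of the $N$ gaps, and these range over a simplex. At each vertex all atoms coincide, and $S$ is a permutation of the matrix on the line. By convexity, $\|S\|\le\cot(\pi/2N)$ everywhere, and Eq. (7) follows.

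(ii) In Section III, we replace the translation by the map that fixes the mean position and sends each gap $r_n$ to $(1-t)r_n+tL/N$. This map commutes with cyclic relabeling, and its image is the region where all gaps exceed $tL/N$. Its Jacobian matrix is $1+O(t)$, and it changes the coefficients of $\mathcal E$ by $O(t)$. The resulting error $O(t)\|u\|_1^2$ leaves Eq. (10) intact.

(iii) Integrals over $p$ become sums. Every weight $f(p)$ that we integrated is even and nonincreasing in $|p|$, so $L^{-1}\sum_pf\le\int f\,dp/2\pi+f(0)/L$. This changes only the constants, because $\Lambda,Q\ge1$ and either $K=0$ or $|K|\ge2\pi/L$.

(iv) Equation (9) gains a term $\|\psi\|^2/L$. Here $\|b_i\|\le C\|d\|$, since Eq. (21) controls the modes $q_i\ne0$ through $q_ib_i$ and the mode $q_i=0$ through $\chi_i$. The extra term in the bound on $\Gamma b_i$ thus obeys $\Lambda\|b_i\|^2\le C\|d\|(\|\partial_i\Psi\|+\|\Psi\|)$. It is absorbed by adding $\|\Psi\|^2$ to $Y^2$.

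*Experimental conditions.* The limit uses only the ingredients of Ref. [15], operated in a different regime. It requires tight transverse confinement, a Raman coupling slightly above $4E_R$, and a magnetic field near a zero of $g_{\uparrow\uparrow}+g_{\downarrow\downarrow}+2g_{\uparrow\downarrow}$. The price is a small energy unit, equal to $m^{*-5/2}E_R$ for $\varepsilon=m^{*-3/4}$. We have not optimized the constants, so Eq. (32) does not certify a given accuracy at presently accessible masses.

The result concerns fixed $N$ and leaves out the endpoint $|\lambda|=\lambda_N$. Large condensates with $N|\lambda|\gg1$ lie above the threshold, and we make no claim about their metastable dynamics. The disappearance of the three-body term is also a statement at fixed $N$. It does not apply if the classical limit is taken first.

## VII. Conclusions and outlook

We have proved that a one-dimensional Raman-coupled Bose gas realizes the quantum chiral BF theory at finite coupling. The mapping holds for any atom number, on a line and on a ring, up to the stability threshold of the gauge theory. It comes with error bounds for the resolvent, the dynamics and the soliton dispersion. The key step is the exact decomposition (16), in which the approach to $\Omega=4E_R$ generates an energy penalty that suppresses all unwanted collision channels.

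Several questions remain open. The lower limit on $\varepsilon$ comes from a term with the form of a contact interaction, which suggests that retuning $g$ could improve the rate of convergence. Since Eq. (24) is uniform in $N$ at fixed $N\zeta$, it is also a starting point for a joint heavy-mass and mean-field limit. Finally, it would be interesting to look for similar decompositions in the lattice scheme of Ref. [18] and in two-dimensional proposals for flux attachment [23].
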